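# Integrators that conserve energy and momentum and are conjugate to symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every smooth Hamiltonian $H$ and every order $r$ there is a nearby Hamiltonian $H_h$ whose exact time-$h$ flow is found by solving a bounded number of equations in point values of $H$ and its derivatives. This flow is a symplectic integrator of order $r$. On compact energy bands its energy error is $O(h^{r+1})$ for all time. A computable change of variables turns it into an integrator that conserves $H$ exactly, and momenta can be conserved as well. With three or more degrees of freedom, no energy-conserving method given by algebraic formulas is even formally conjugate to a symplectic one.

## I. Introduction

The flow of a Hamiltonian system
$$\dot x=f(x)=J\nabla H(x),\qquad x=(q,p)\in\mathbb R^{2n},\qquad J=\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix},\tag{1}$$
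preserves the energy $H$ and the form $\omega=\sum dq_i\wedge dp_i$. The first property confines the orbits, and the second governs their long-time behaviour. It is generally accepted that a numerical method must give up one of them [1]. We show that it can have the consequences of both, exactly and for all time.

Four classes of one-step methods $x\mapsto x'$ with step $h$ will concern us. Background is in [2].

**(i) Symplectic methods.** These preserve $\omega$. They have a modified Hamiltonian, but it is a formal series in $h$ that usually diverges. For analytic $H$ its truncations bound the energy error over exponentially long, but finite, times [3].

*Example 1.* The midpoint rule, and the generating-function methods of any order [4].

**(ii) Energy-conserving methods.** These satisfy $H(x')=H(x)$. McLachlan, Quispel and Robidoux [5] showed that they are essentially the discrete gradient methods $(x'-x)/h=\tilde L\,\overline\nabla H$ with $\tilde L$ antisymmetric.

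*Example 2.* The average vector field method $x'=x+h\int_0^1f(x+s(x'-x))\,ds$ [6], and its higher-order versions [7].

**(iii) Conjugate-symplectic methods.** These have the form $P^{-1}\Psi P$, with $\Psi$ symplectic and $P$ near the identity. They have the same dynamics as $\Psi$.

*Example 3.* The trapezoidal rule, which is conjugate to the midpoint rule.

**(iv) Exact flows of a nearby Hamiltonian.**

*Example 4.* If $H=\frac12|p|^2+V(q)$, one can replace $V$ by a piecewise constant or piecewise linear function and follow the resulting nonsmooth, low-order motion exactly [8].

How far can these classes overlap? Classes (i) and (ii) are essentially disjoint. For a system with no further integrals, a method in both is the exact flow up to a change of time [9]. Already for $n=1$, no general method using finitely many evaluations of $H$ and its derivatives lies in both [10].

Classes (ii) and (iii) do meet at the level of formal series [11, 12]. Whether they meet in a method that can be implemented is a question going back to [7, 13]. The energy-conserving collocation methods of order $2s$ are conjugate-symplectic up to order $2s+2$ [13].

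In Section II we state that class (iv) contains methods of every order for every smooth Hamiltonian, and that these are conjugate to methods in class (ii). Section III gives the construction. Section IV shows that methods of the usual algebraic kind cannot lie in both (ii) and (iii).

## II. Integrators that are exact flows

**Definition 1.** *A map depending on $H$ and $h$ is **finite** if its value at a point is obtained from a locally unique solution of a system of equations written with at most $N$ operations, where $N$ is independent of $H$, $h$ and the point. The permitted operations are arithmetic, comparison, integer part, elementary functions, and evaluation of $H$ or one of its derivatives at a point.*

Implicit Runge–Kutta methods are finite. Quadratures, infinite series and the solution of differential equations are not permitted.

Write $\{F,G\}=\nabla F\cdot J\nabla G$. We fix the following data.

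- An open set $\Omega\subset\mathbb R^{2n}$ and a function $H\in C^\infty(\Omega)$, each of whose derivatives of positive order is bounded.
- A group $\Gamma$ of symplectic Euclidean isometries preserving $\Omega$ and $H$. A *momentum* is a function whose Hamiltonian flow lies in $\Gamma$.
- Linear or quadratic forms $\theta_1,\dots,\theta_m$, called *clocks*, which are $\Gamma$-invariant and have bounded gradients on $\Omega$.
- A $\Gamma$-invariant open set $U\subset\Omega$ at positive distance from the complement of $\Omega$.

Put $v_j=\{\theta_j,H\}$ and $w=(\sum v_j^2)^{1/2}$. We assume that
$$|f|\le Cw\quad\text{on }\Omega.\tag{2}$$
The reverse bound $w\le C|f|$ is automatic.

If symmetry is not required, take $\Gamma$ trivial and let the clocks be the coordinates. Then $w=|f|$, so every $H\in C^\infty(\mathbb R^{2n})$ and every bounded open $U$ are allowed. The equilibria may be arbitrarily degenerate.

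**Theorem 1.** *Let $r\ge1$. For all sufficiently small $h>0$ there are a $\Gamma$-invariant function $H_h$ and a $\Gamma$-equivariant change of variables $P$, defined on a neighbourhood of $U$, with the following properties.*

*(a) $H_h\circ P=H$, and $I\circ P=I$ for every momentum $I$.*

*(b) The maps $P$ and $P^{-1}$, the function $H_h$, and the exact flow $\Psi^t$ of $J\nabla H_h$ for $|t|\le h$ are finite.*

*(c) $\nabla H_h$, $P$ and $P^{-1}$ are locally Lipschitz. Where $f\ne0$ they are smooth, and for every $k\ge0$*
$$|d^k(H_h-H)|\le C_kh^{r+1-k}|f|^{2-k},\qquad |d^k(P-\mathrm{id})|\le C_kh^{r+1-k}|f|^{1-k}.\tag{3}$$

*Consequently $\Psi=\Psi^h$ is a finite symplectic integrator of order $r$ that conserves $H_h$ and all momenta. Its conjugate $\Phi=P^{-1}\Psi P$ is a finite integrator of order $r$ that conserves $H$ and all momenta.*

**Remarks:**

1. For $\Psi$, backward error analysis has no remainder. Suppose that $U$ contains the band $a\le H\le b$. Then, for small $h$, orbits starting in a fixed smaller band stay in $U$ forever, and $|H(\Psi^kx)-H(x)|\le Ch^{r+1}$ for all $k$. Analyticity is not needed.

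2. Away from equilibria, $\Phi$ is the exact flow of a linear-gradient system in the sense of [5]:
$$\dot x=L_h\nabla H,\qquad L_h=(dP)^{-1}J(dP)^{-T}=J+O(h^r).$$
The function $H$ is the original one, and $L_h$ satisfies the Jacobi identity.

3. There is no conflict with [9, 10]. The map $\Psi$ is an exact flow, as [9] requires, but of $H_h$. The map $\Phi$ preserves $P^*\omega$ in place of $\omega$.

4. Away from equilibria, $H_h$ is a $C^k$-small autonomous perturbation of $H$ once $r\ge k$. KAM and structural stability theorems for flows therefore apply for every small $h$, with no resonant step sizes to exclude.

5. The idea of solving a nearby Hamiltonian system exactly appears in [8]. Chartier and Faou [14] use piecewise smooth approximations of $H$ to preserve volume and a modified energy. Other compromises let the time step [15], or a parameter of the method [16], vary along the orbit. Symplectic maps near the identity embed in *nonautonomous* Hamiltonian flows [17], which yields no conserved quantity. The passage from $\Psi$ to $\Phi$ is an exact version of a formal conjugacy found in [11].

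*Example 5.* Consider $N$ bodies in $\mathbb R^3$ with a smooth potential depending on their mutual distances. Let $\Gamma$ be the Euclidean group. As clocks take all inner products among the vectors $q_i-q_1$ and $p_i$.

Then $w=0$ exactly where the Gram matrix of these vectors is stationary, that is, at the relative equilibria. The hypotheses hold on any invariant region where the distances and the $p_i$ are bounded, and the distances and $w$ are bounded away from zero. There $\Phi$ conserves energy, linear momentum and angular momentum, and is conjugate to a symplectic map.

Theorem 1 also gives correct infinite-time statistics. The argument below follows Tupper [18], who considered integrators assumed to conserve both energy and volume.

**Corollary.** *Let $\Sigma\subset U$ be a compact regular energy surface on which the flow of (1) is ergodic for the microcanonical probability measure $\nu$. For continuous $u$, the limit*
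$$\bar u_h(x)=\lim_{N\to\infty}\frac1N\sum_{k<N}u(\Phi^kx)$$
*exists for almost every $x\in\Sigma$, and $\bar u_h\to\int u\,d\nu$ in $L^2(\nu)$ as $h\to0$.*

*Proof.* The map $\Phi$ preserves $H$ and the measure $\det(dP)\,dx$. It therefore preserves a probability measure $\nu_h=(1+O(h^r))\nu$ on $\Sigma$, and Birkhoff's theorem gives the limit.

Assume $\int u\,d\nu=0$. For every $N$, the function $\bar u_h$ is the orthogonal projection of $N^{-1}\sum_{k<N}u\circ\Phi^k$ onto the invariant functions in $L^2(\nu_h)$. Take $N=\lfloor T/h\rfloor$. Since the method converges on $[0,T]$, $\limsup_{h\to0}\|\bar u_h\|$ is at most the $L^2(\nu)$ norm of the exact time average over $[0,T]$. By ergodicity this tends to zero as $T\to\infty$. ∎

## III. Clocks and the construction of the integrators

An ordinary symplectic method, viewed as a function of its step $t$, is the flow of a time-dependent Hamiltonian $K(t,x)$. We remove the dependence on $t$ by reading the time from the position $x$. The resulting autonomous Hamiltonians have finite flows, but each is accurate only in a thin slab. The main task is to join them without losing finiteness.

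### A. Generating functions

A function $S(t,y)$ with $S(0,\cdot)=0$ defines symplectic maps $A_t:x\mapsto x'$ by
$$x'-x=J\nabla S(t,y),\qquad y=\tfrac12(x+x').\tag{4}$$
The curves $t\mapsto A_tx$ are the trajectories of the Hamiltonian
$$K(t,x')=\partial_tS(t,y),\tag{5}$$
which we call the *generator* of $S$ (see [2], §VI.5).

Let $\Theta=\frac12x\cdot J\,dx+K\,dt$. The curves $(t,A_tx)$ are tangent to the kernel of $d\Theta$. The derivative of $S(t,y)$ along such a curve is $K+\frac12(x'-x)\cdot J\dot x'$. Hence its action from time $0$ to time $t$ is
$$W(t,x):=\int\Theta=S(t,y)+\tfrac12x\cdot Jx'.\tag{6}$$
Conversely, the short-time flow of an autonomous Hamiltonian $G$ has a generating function $S^G$ with generator $G$, and (6) determines it.

A *call* of $S$ is an evaluation of $S$, $\partial_tS$ and $\nabla S$ at one point. By (4)–(6), a call carries the same information as the endpoints, the final value of $K$, and the action of one trajectory. The point of the call may be an unknown of our system of equations.

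For a clock $\theta$, let $B_\lambda$ be the time-$\lambda$ flow of $J\nabla\theta$. It is an affine map with entries elementary in $\lambda$. It commutes with $\Gamma$ and conserves $\theta$ and every momentum.

### B. Scaled variables

Enlarge $U$ slightly, so that all compositions below are defined on the original $U$. A *centre* is a point $x_0\in U$ with $w_0:=w(x_0)>0$. Put $\ell=hw_0$ and
$$x=x_0+\ell\hat x,\qquad t=h\hat t,\qquad\lambda=\ell\hat\lambda.$$
Scale Hamiltonians, generating functions and clocks by
$$\hat G=\frac h{\ell^2}\bigl(G-H(x_0)\bigr),\qquad\hat S=\frac{S-tH(x_0)}{\ell^2},\qquad\hat\theta=\frac{\theta-\theta(x_0)}\ell.$$
Hamilton's equations and (4)–(6) keep their form.

"Near $x_0$" will mean on a box $|\hat t|,|\hat x|\le R$, where $R$ is arbitrary and $h$ is small depending on $R$. For scaled quantities, $O(h^a)$ denotes a bound in every $C^k$ norm on such a box, uniform in the centre.

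By (2), the vector $g=\nabla H(x_0)/w_0$ is bounded. Taylor's theorem gives
$$\begin{gathered}\hat H=g\cdot\hat x+O(h),\qquad\hat\theta_j=\nabla\theta_j(x_0)\cdot\hat x+O(h),\\ \frac f{w_0}=Jg+O(h),\qquad\frac{v_j}{w_0}=\frac{v_j(x_0)}{w_0}+O(h),\qquad\frac w{w_0}=1+O(h).\end{gathered}\tag{7}$$

Every equation solved below is, in scaled variables, an $O(h)$ perturbation of an affine equation with bounded coefficients and uniformly invertible linear part. By the contraction principle it has exactly one solution in any sufficiently large fixed ball, for small $h$. By implicit differentiation this solution is smooth with bounded derivatives, and it changes by $O(h^r)$ when the equation does.

Uniqueness shows that the solutions obtained from different centres agree on overlaps, and that the construction commutes with $\Gamma$. Each step on a box uses the previous steps on a larger box. There are finitely many steps, so one bound on $h$ serves for all.

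Call $G$ *accurate* if $\hat G-\hat H=O(h^r)$. Call $S$ *accurate* if $S(0,\cdot)=0$ and $\hat S-\hat S^H=O(h^r)$. We use three facts.

- If $S$ is accurate, then (4) and (5) give $\hat K-\hat H=O(h^r)$ and $\hat A_{\hat t}\hat x=\hat x+\hat tJg+O(h)$.
- If $G$ is accurate, so is $S^G$. This follows from (6) and the smooth dependence of solutions on the vector field over bounded scaled times.
- If $S$ and $S'$ are accurate and $\chi$ is bounded with bounded scaled derivatives, then $S+\chi(S'-S)$ is accurate.

Let $S_0$ be the Taylor polynomial of $S^H$ in $t$ of degree $r+1$. This is the generating function used in [4]. Its coefficients are universal polynomials in the derivatives of $H$, determined by $\partial_tS^H=H(y+\frac12J\nabla S^H)$. A call of $S_0$ is therefore finite.

**Lemma 1.** *$S_0$ is $\Gamma$-invariant and accurate near every centre.*

*Proof.* Invariance is inherited from $S^H$.

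Along an exact trajectory $x(s)$ from $x$ to $x'$, the velocity is the image of $f(x)$ under the derivative of the flow. So $\dot x(s)$ and $x(s)-x$ are smooth matrix multiples of $f(x)$, the latter with a matrix of size $O(s)$. Hence $f(y)=(\mathrm{Id}+O(t))f(x)$, and both vectors are also smooth matrix multiples of $f(y)$. By (6),
$$S^H-tH(y)=t\bigl(H(x)-H(y)\bigr)+\tfrac12\int_0^t(x(s)-x)\cdot J\dot x(s)\,ds.$$
Expanding $H(x)$ about $y$ shows that the right side is a quadratic form in $f(y)$, whose coefficients are smooth in $(t,y)$ with bounded derivatives.

It follows that $S^H-S_0$ is $t^{r+2}$ times another such form. After division by $\ell^2=h^2w_0^2$ this is $O(h^r)$, by (7). ∎

### C. Reading the time from a clock

Fix $0<\kappa\le1/(2\sqrt m)$. In the next two lemmas $\theta$ is one of the clocks and $v=\{\theta,H\}$.

**Lemma 2.** *Let $x_0$ be a centre with $|v(x_0)|\ge\kappa w_0/2$, let $S$ be accurate near $x_0$, and let $(c-\theta(x_0))/\ell$ be bounded. Near $x_0$ define $\tau$ and $G$ by*
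$$\theta\bigl(A_{\tau(x)}^{-1}x\bigr)=c,\qquad G(x)=K(\tau(x),x).\tag{8}$$
*Then $G$ is accurate. A call of $S^G$ is finite given two calls of $S$, made at the times $\tau(x)$ and $\tau(x')$, where $x$ and $x'$ are the endpoints of the trajectory of $G$.*

We write $G=[S]_c$.

*Proof.* Up to $O(h)$, the scaled equation for $\tau$ is
$$\nabla\theta(x_0)\cdot\hat x-\hat\tau\,v(x_0)/w_0=\hat c.$$
So $\hat\tau$ has bounded derivatives. Since $\hat K-\hat H=O(h^r)$, the function $G$ is accurate.

*The flow.* Put $\theta_t=\theta\circ A_t^{-1}$ and $K_t=K(t,\cdot)$. Then $\partial_t\theta_t=-\{\theta_t,K_t\}$. Differentiating (8) gives, at $t=\tau(x)$,
$$\nabla\tau=\frac{\nabla\theta_t}{\{\theta_t,K_t\}},\qquad J\nabla G=J\nabla K_t+\gamma J\nabla\theta_t,\qquad\gamma=\frac{\partial_tK}{\{\theta_t,K_t\}}.$$
Thus $\dot\tau=1$ along a trajectory $x(s)$ of $G$.

Write $\tau=\tau(x(0))$ and $\sigma(s)=A_{\tau+s}^{-1}x(s)$. As $A_t$ is symplectic, $\dot\sigma=\gamma J\nabla\theta(\sigma)$. So $\sigma(s)$ moves along an orbit of $B$. With $\sigma=\sigma(0)$, the trajectory is therefore given by
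$$x(0)=A_\tau\sigma,\qquad x(s)=A_{\tau+s}B_\lambda\sigma,\qquad K(\tau+s,x(s))=K(\tau,x(0)).\tag{9}$$
The last equation is conservation of $G$.

That equation determines $\lambda$. In scaled variables it reads $-\hat\lambda\,v(x_0)/w_0+O(h)=0$, so it has a unique bounded solution. The true value $\hat\lambda=\ell^{-1}\int\gamma\,ds$ is $O(h^r)$, and is therefore this solution.

*The action.* The pullback of $\Theta$ by $(t,\lambda)\mapsto(t,A_tB_\lambda\sigma)$ is closed, because the $t$-lines are tangent to the kernel of $d\Theta$. The curve $(\tau+s,x(s))$ is the image of a path in the $(t,\lambda)$-plane, and $K\,dt=G\,ds$ along it.

Deform this path into three legs: back to $t=0$, along $t=0$, and forward again. On the middle leg,
$$\Theta=-\tfrac12x\cdot\nabla\theta\,d\lambda=-\tfrac12(\deg\theta)\,c\,d\lambda.$$
The action of the trajectory of $G$ is consequently
$$W(\tau+s,B_\lambda\sigma)-W(\tau,\sigma)-\tfrac12(\deg\theta)\,c\lambda.\tag{10}$$

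Equations (8)–(10) use two calls of $S$. To call $S^G$ at $(s,y)$, add the equation $x(0)+x(s)=2y$ for the unknown $x(0)$, and apply (4)–(6). ∎

### D. Joining neighbouring slabs

Call $S$ *autonomous near $x_0$* if its generator is independent of $t$ near $x_0$. If that generator is $G$, then $S=S^G$ there by (6), and $[S]_c=G$ by (8).

**Lemma 3.** *Let $S$ be accurate and let $i\in\mathbb Z$. There is a Hamiltonian $F$, defined and accurate near all centres with*
$$|v(x_0)|\ge\kappa w_0/2,\qquad\bigl|\log|v(x_0)|-i\bigr|\le1,\tag{11}$$
*with the following properties.*

*(a) A call of $S^F$ with $|t|\le4h$ is finite given 384 calls of $S$, all with $|t|\le4h$.*

*(b) If $S$ is autonomous near such a centre, then $S^F=S$ near it.*

*Proof.* Put $\delta=he^i$ and $c_k=k\delta$. By (11), $\delta/\ell$ is bounded above and away from zero. For integers $k$ with $c_k-\theta(x_0)=O(\ell)$, let $G_k=[S]_{c_k}$.

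Fix a smooth cutoff $\eta$, equal to $0$ on $(-\infty,-\frac1{10}]$ and to $1$ on $[\frac1{10},\infty)$. Here and below, cutoffs are built from $e^{-1/s}$, so they are finite. Define
$$T_k=S^{G_k}+\eta\!\left(\frac{\theta(y)-c_{k+1/2}}\delta\right)\bigl(S^{G_{k+1}}-S^{G_k}\bigr),\qquad F_k=[T_k]_{c_{k+1/2}}.$$
Both are accurate, by Lemma 2 and the three facts in part B.

By (5) and (8), $F_k(x)=\partial_tT_k(\tau,y)$, where $y$ is the midpoint of $x$ and a point of $\{\theta=c_{k+1/2}\}$. Hence
$$\theta(y)-c_{k+1/2}=\tfrac12\bigl(\theta(x)-c_{k+1/2}\bigr)+O(\ell^2).$$
Suppose $\theta(x)\ge c_{k+1/2}+\delta/4$. For small $h$ the right side then exceeds $\delta/10$. So $T_k=S^{G_{k+1}}$ in a neighbourhood of $(\tau,y)$, and (4) and (5) give $F_k(x)=G_{k+1}(x)$. In the same way, $F_k=G_k$ where $\theta\le c_{k+1/2}-\delta/4$. Therefore
$$F_{k-1}=G_k=F_k\quad\text{where }|\theta-c_k|\le\delta/4.$$

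Define $F=F_k$ on $c_k\le\theta\le c_{k+1}$. This function is smooth and accurate. It equals $F_k$ on the wider slab
$$c_k-\delta/4\le\theta\le c_{k+1}+\delta/4.\tag{12}$$

(a) By (7) and (11), $e^i/3\le|\dot\theta|\le3e^i$ on all the trajectories involved. Divide a trajectory of $F$ of duration at most $4h$ into 48 equal parts. On each part $\theta$ changes by at most $\delta/4$. The part therefore stays in a slab (12), with $k=\lfloor\theta/\delta\rfloor$ taken at its initial point.

By Lemma 2, the endpoint and action of this part need two calls of $T_k$. Each of these needs one call of $S^{G_k}$ and one of $S^{G_{k+1}}$, and each of those needs two calls of $S$. Actions add, so the total is $48\cdot8=384$.

The trajectories of $G_k$ and $G_{k+1}$ used here have their endpoints in (12), up to an error $o(\delta)$ in $\theta$. At these endpoints $\theta$ is within $5\delta/4+o(\delta)$ of both $c_k$ and $c_{k+1}$. So $S$ is called only at times $|t|\le15h/4+o(h)<4h$.

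(b) If $S=S^G$ near $x_0$, we find in turn that $G_k=G$, $T_k=S^G$, $F_k=G$ and $F=G$. ∎

### E. Proof of Theorem 1

*The Hamiltonian.* Choose a cutoff $a$ equal to $0$ on $[0,1]$ and to $1$ on $[\frac32,\infty)$. Choose a cutoff $b$ equal to $1$ on $[-\frac23,\frac23]$ and to $0$ outside $(-\frac34,\frac34)$. On $\{w>0\}$ put
$$\chi_{ji}=a\!\left(\frac{|v_j|}{\kappa w}\right)b\bigl(\log|v_j|-i\bigr),$$
extended by zero where $v_j=0$. By (7), these functions have bounded scaled derivatives. If a box meets the support of $\chi_{ji}$, its centre satisfies (11) for the clock $\theta_j$.

Starting from $S=S_0$, perform $2m$ stages. For each $j=1,\dots,m$, first with $i$ running over the even integers and then over the odd integers, replace $S$ by
$$S+\sum_i\chi_{ji}(y)\bigl(S^{F_{ji}}-S\bigr).\tag{13}$$
Here $F_{ji}$ is given by Lemma 3 for the current $S$, the clock $\theta_j$ and the integer $i$. At most one term of the sum is nonzero on any box. Each stage has three properties.

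1. The new $S$ is invariant and accurate. A call of it with $|t|\le4h$ needs at most 385 such calls of the old $S$.
2. If the old $S$ is autonomous near $x_0$, the stage does not change it near $x_0$, by Lemma 3(b).
3. Suppose $|v_j(x_0)|\ge2\kappa w_0$, and $\bigl|\log|v_j(x_0)|-i\bigr|\le\frac12$ for some $i$ of the current parity. Then $\chi_{ji}=1$ near $x_0$ by (7). The new $S$ equals $S^{F_{ji}}$ there, and so is autonomous near $x_0$.

Since $\sum v_j^2=w^2$ and $2\kappa\le m^{-1/2}$, property 3 applies to every centre at some stage. By property 2, the final $S$ is autonomous near every centre.

Let $H_h=\partial_tS(0,\cdot)$ be its generator. For $|t|\le h$, the map $A_t$ defined by (4) is then the exact flow $\Psi^t$ of $H_h$. Both $H_h$ and $\Psi^t$ need one call of the final $S$, and hence at most $385^{2m}$ calls of $S_0$. So they are finite. In unscaled variables, the accuracy of $H_h$ is the first estimate in (3).

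*The change of variables.* Let $B^j$ be the flow of the clock $\theta_j$, and put $u_j=v_j(x)/w(x)$. Define
$$P(x)=B^1_{\mu u_1}\circ\cdots\circ B^m_{\mu u_m}(x),$$
where the scalar $\mu=\ell\hat\mu$ solves $H_h(P(x))=H(x)$.

The scaled residual of this equation is $O(h^r)$ at $\hat\mu=0$. Its derivative in $\hat\mu$ is
$$-\sum_ju_jv_j/w_0+O(h)=-1+O(h).$$
Thus $\hat\mu=O(h^r)$, which gives the second estimate in (3). The map $P$ is finite, and so is $P^{-1}$, for which $x$ is a further unknown. Each $B^j_\lambda$ commutes with $\Gamma$ and conserves the momenta, so the same holds for $P$.

*Equilibria.* Where $w=0$, that is, where $f=0$, put $H_h=H$ and $P=\Psi^t=\mathrm{id}$. By (3), $H_h-H$ is $C^1$ with vanishing gradient on this set.

The continuous maps $\nabla(H_h-H)$ and $P-\mathrm{id}$ vanish on this closed set. Off it their derivatives are $O(h^{r-1})$ and $O(h^r)$ respectively. They are therefore Lipschitz along segments with these constants. In particular, $P$ is a uniformly small Lipschitz perturbation of the identity and has a locally Lipschitz inverse. Trajectories of $H_h$ are unique, so $\Psi^t$ is its flow everywhere.

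*Order and momenta.* By (3), $J\nabla H_h-f=O(h^r)$ and $P-\mathrm{id}=O(h^{r+1})$. So $\Psi$ and $\Phi$ have local error $O(h^{r+1})$. Since $H_h$ is $\Gamma$-invariant, its flow conserves every momentum. ∎

## IV. Algebraic methods

The function $H_h$ varies on the short length scale $h|f|$, and it is built with cutoffs. We now show that some departure from the usual kind of formula is necessary.

A *local series* is a formal series $x+ha_1+h^2a_2+\cdots$ in which each $a_k$ is a fixed smooth function of $x$ and of finitely many derivatives of $H$ at $x$. B-series are local series.

**Definition 2.** *An integrator $\Phi$ is **algebraic** if its Taylor series in $h$ is a local series with $a_1=J\nabla H$, and if, for cubic polynomials $H$, it is near $h=0$ an analytic algebraic function of $h$, $x$ and the coefficients of $H$. It is **formally conjugate-symplectic** if there is a local series $P$ such that $P\Phi P^{-1}$ is symplectic for every $H$.*

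Runge–Kutta and multiderivative methods are algebraic. So are continuous-stage methods with polynomial coefficients, including those of Example 2, and the coordinate-increment discrete gradient method. Analytic algebraic functions are closed under composition, differentiation and the implicit function theorem [19].

**Theorem 2.** *For $n\ge3$, no algebraic integrator conserves every Hamiltonian and is formally conjugate-symplectic.*

*Proof.* Suppose $\Phi$ is such a method. It preserves the closed formal 2-form $\omega_h=P^*\omega=\omega+O(h)$. Its modified vector field $\tilde f$, defined by $\Phi=\exp(h\tilde f)$, preserves $\omega_h$ and $H$. Hence
$$\alpha=\iota_{\tilde f}\,\omega_h=dH+h\alpha_1+h^2\alpha_2+\cdots$$
is closed. Each $\alpha_k(x)$ depends only on $x$ and on finitely many derivatives of $H$ at $x$.

*Step 1: $\alpha\wedge dH=0$.* Otherwise let $k$ be the least index with $\alpha_k\wedge dH\ne0$ for some $H$. From $\iota_{\tilde f}(\alpha\wedge dH)=0$ we get $\alpha_k(f)=0$ for every $H$. Being closed, $\alpha_k$ is then invariant under the flow of $f$.

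Near a regular point take canonical flow-box coordinates $(s,E,\xi)$, with $H=E$ and $\dot s=1$. Consider a short orbit segment in $\xi=0$. Let $\beta_0$ and $\beta_1$ be the $\xi$-components of $\alpha_k$ at its two ends.

Near the segment add $\rho(s)Q(\xi)$ to $H$. Here $Q$ is any quadratic form, and $\rho$ has integral 1 and is supported strictly between the ends. The orbit is unchanged, and so are $\beta_0$ and $\beta_1$. The linearized flow now acts on $\xi$ by $\exp(JQ'')$.

Thus $\beta_0=\beta_1\circ\exp(JQ'')$ for all $Q$, which forces $\beta_0=\beta_1=0$. Together with $\alpha_k(f)=0$, this makes $\alpha_k$ a multiple of $dH$ at every regular point, a contradiction.

*Step 2: the linear terms.* Take
$$H=\sum_{i=1}^n\lambda_iq_ip_i+q_1q_2p_3,$$
with $\lambda_1=1$, $\lambda_2=\sqrt2$, and $\lambda_i=i$ for $i\ge4$. The coefficient $\lambda_3$ is a parameter near $1+\sqrt2$.

Since $\Phi$ conserves $H$, it fixes the isolated critical point $0$. Let $M=d\Phi(0)$. At $h=0$ the matrix $(M-\mathrm{Id})/h$ has the distinct eigenvalues $\pm\lambda_i$. A linear change of coordinates $\mathrm{Id}+O(h)$, analytic and algebraic in $(h,\lambda_3)$, therefore makes $M$ diagonal. We work in these coordinates.

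A product of two eigenvalues of $M$ differs from 1 at first order in $h$, unless the two belong to a pair $(q_i,p_i)$. So an $M$-invariant bilinear form couples only such pairs. The quadratic part of $H$ and the value of $\omega_h$ at $0$ are thus
$$\sum\lambda_i'q_ip_i,\qquad\omega^0=\sum s_i\,dq_i\wedge dp_i.$$
Here $\lambda_i'=\lambda_i+O(h)$ is algebraic and $s_i=1+O(h)$ is a formal series. It follows that $M$ sends $(q_i,p_i)$ to $(z_iq_i,z_i^{-1}p_i)$, where $z_i=1+h\lambda_i+O(h^2)$ is algebraic.

The linear part of $\alpha$ is $h^{-1}\sum s_i\log z_i\;d(q_ip_i)$. The lowest-order terms of $\alpha\wedge dH=0$ give
$$s_1\lambda_2'\log z_1=s_2\lambda_1'\log z_2.\tag{14}$$

*Step 3: a resonance.* At $h=0$ the function $(z_1z_2-z_3)/h$ equals $\lambda_1+\lambda_2-\lambda_3$. Hence there is an analytic algebraic function $\lambda_3(h)$ for which $z_1z_2=z_3$. Substitute it everywhere. This is legitimate in the formal series because their coefficients are smooth in $\lambda_3$.

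Write $\Phi(x)=M(x+Y(x))+O(|x|^3)$ with $Y$ quadratic. Let $\omega^1$ be the part of $\omega_h$ with linear coefficients. The identity $\Phi^*\omega_h=\omega_h$ gives
$$\mathcal L_Y\omega^0=\omega^1-M^*\omega^1.$$

Decompose this by weight under the scalings $(q_i,p_i)\mapsto(t_iq_i,t_i^{-1}p_i)$, and take the weight of $q_1q_2p_3$. On that weight $M^*$ acts by $z_1z_2/z_3=1$, so the right side vanishes. The corresponding part of $Y$ is
$$b_1q_2p_3\,\partial_{p_1}+b_2q_1p_3\,\partial_{p_2}+b_3q_1q_2\,\partial_{q_3}.$$
The $b_i$ are algebraic, and consistency gives $b_1,b_2=-h+O(h^2)$.

The contraction of this vector field with $\omega^0$ must be closed, so $s_1b_1=s_2b_2$. With (14) we obtain
$$\log z_1=\gamma\log z_2,\qquad\gamma=\frac{b_1\lambda_1'}{b_2\lambda_2'},\qquad\gamma(0)=\frac1{\sqrt2}.\tag{15}$$
Both sides are analytic in $h$, so this is an identity of functions.

*Step 4: monodromy.* The algebraic functions $z_1$, $z_2$ and $\gamma$ are meromorphic on a common compact Riemann surface. Being nonconstant, $z_2$ has a zero there, of order $k_2>0$. Let $k_1$ be the order of $z_1$ at that point.

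Continue (15) to a punctured neighbourhood of the point and then once around it. Subtracting the two identities gives $k_1=\gamma k_2$. So $\gamma$ is a rational constant, contrary to (15). ∎

## V. Concluding remarks

**(i)** Theorem 1 is an existence result, and we do not claim that the methods are competitive as they stand. A step of $\Phi$ uses up to $3\cdot385^{2m}$ calls of $S_0$. This is independent of $h$ and of the order, but exponential in the number of clocks.

**(ii)** Without symmetry, the dependence of this count on the dimension can be removed on average. Take as clocks the $m=2n$ coordinates in a random orthonormal frame, and put $\kappa=\varepsilon/\sqrt m$ with $\varepsilon\le\frac14$.

At a given non-equilibrium point $x$, let $j$ be the first index with $|v_j|\ge2\kappa w$. The stages for later clocks change nothing near $x$, so $3\cdot385^{2j}$ calls suffice.

The vector $(v_1,\dots,v_m)/w$ is uniform on the unit sphere. For $k<m$, its first $k$ coordinates have density at most $m^{k/2}$ on the cube $[-2\kappa,2\kappa]^k$. Hence $j>k$ has probability at most $(4\varepsilon)^k$. For a small absolute constant $\varepsilon$, the expected number of calls is therefore bounded independently of $n$. The constants in (3) and the admissible range of $h$ may still depend on $n$.

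**(iii)** Two questions remain open. With symmetry, hypothesis (2) excludes relative equilibria that are not equilibria, and it would be desirable to include them. Theorem 2 does not cover $n=2$, or methods with local series and transcendental coefficients, such as exponential integrators.
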